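\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Lor}{L^{\frac{n}{n-1},1}}

\title[Optimal Lorentz embeddings via a telescoping sum]{Optimal embeddings into Lorentz spaces for canceling operators via a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the inequality
\[
  \norm[\Lor(\R^n,V)]{u}\le C\norm[L^1(\R^n,E)]{A(D)u},
\]
obtained by Spector and Van Schaftingen for first-order elliptic and $(n-1)$--canceling operators $A(D)$. The proof needs neither the Loomis--Whitney inequality nor any reduction to directional derivatives. It consists in summing over all scales one estimate, whose error term is the mass that $A(D)u$ loses under convolution with the Poisson kernel. It applies as it stands to all elliptic and canceling operators of any order, for which the inequality is due to Stolyarov.
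\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $n\ge2$. By the inequality of Gagliardo \cite{Gagliardo} and Nirenberg \cite{Nirenberg}, the $L^1$ norm of the gradient of $u\in C_c^\infty(\R^n)$ controls the $L^{n/(n-1)}$ norm of $u$. Alvino \cite{Alvino} showed that it controls the stronger Lorentz norm as well:
\begin{equation}\label{Alvino}
  \norm[\Lor(\R^n)]{u}\le C\norm[L^1(\R^n)]{Du}.
\end{equation}
For vector fields, part of the derivative may suffice. Strauss \cite{Strauss} obtained the $L^{n/(n-1)}$ estimate from the symmetric gradient alone, and Bourgain and Brezis \cite{BB} obtained it for the Hodge complex. To describe the general situation, let $V$ and $E$ be finite-dimensional spaces and let $A(D)=\sum_{\abs\alpha=k}A_\alpha\partial^\alpha$, where the $A_\alpha:V\to E$ are linear and $k\ge1$. The operator is \emph{elliptic} if its symbol $A(\xi)=\sum_{\abs\alpha=k}\xi^\alpha A_\alpha$ is injective for each $\xi\in\R^n\setminus\{0\}$, and \emph{canceling} if
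\[
  \bigcap_{\xi\in\R^n\setminus\{0\}}A(\xi)[V]=\{0\}.
\]
Van Schaftingen \cite[Theorem 1.3]{VS} proved that a first-order operator satisfies
\begin{equation}\label{VS}
  \norm[L^{\frac n{n-1}}(\R^n,V)]{u}\le C\norm[L^1(\R^n,E)]{A(D)u}
  \qquad\text{for all }u\in C_c^\infty(\R^n,V)
\end{equation}
exactly when it has these two properties.

Spector and Van Schaftingen \cite{SVS} brought \eqref{VS} to the strength of \eqref{Alvino} for the operators that are \emph{$(n-1)$--canceling}, which means that
\[
  \bigcap_{\substack{W\subset\R^n\\ \dim W=n-1}}\operatorname{span}\{A(\xi)[v]:\xi\in W,\ v\in V\}=\{0\}.
\]
Their main result is the following.

\begin{theorem}[{\cite[Theorem 5]{SVS}}]\label{thm_SVS}
If $A(D)$ is of first order, elliptic and $(n-1)$--canceling, then there is a constant $C$ such that for all $u\in C_c^\infty(\R^n,V)$,
\[
  \norm[\Lor(\R^n,V)]{u}\le C\norm[L^1(\R^n,E)]{A(D)u}.
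\]
\end{theorem}

It contains the Korn--Sobolev inequality in $\Lor$, and in the plane it covers every operator for which \eqref{VS} holds. The proof in \cite{SVS} goes through Gagliardo's lemma, a nonorthogonal Loomis--Whitney inequality and a product estimate for directional derivatives in the manner of Fournier \cite{Fournier}. These derivatives are then extracted from $A(D)$ by two inductions and a descending chain argument. The extraction can be shortened by duality (compare \cite[Lemma 4.1]{AR}), but the method remains tied to the $(n-1)$--canceling condition.

The purpose of this note is to give a shorter proof, in which none of these steps occurs. It uses only that $A(D)$ is elliptic and canceling, and so it yields at no extra cost the following statement, which answers both questions raised in \cite{SVS}.

\begin{theorem}[Stolyarov \cite{St}]\label{thm_general}
If $A(D)$ is of order $k\ge1$, elliptic and canceling, then there is a constant $C$ such that for all $u\in C_c^\infty(\R^n,V)$,
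\[
  \norm[\Lor(\R^n)]{D^{k-1}u}\le C\norm[L^1(\R^n,E)]{A(D)u}.
\]
\end{theorem}

The idea is as follows. Suppose that averaging $f=A(D)u$ at some scale destroys little of its $L^1$ norm. Then $f$ has locally an almost constant direction, and the canceling condition prevents such a field from concentrating on much smaller cubes. Concentration must therefore be paid for by a loss of mass, and the losses at successive scales add up to at most $\norm[L^1]{f}$.

This principle comes from the martingale model of Ayoush, Stolyarov and Wojciechowski \cite{ASW} and from its Euclidean version by Stolyarov \cite{St}, which is the work closest to ours. We take from \cite{St} the telescoping of the $L^1$ norms along a semigroup at lacunary times, and the way in which $u$ is recovered from the resulting averages. The proof in \cite{St}, like the revised one in \cite{St2}, relies on an improved monotonicity formula for the heat flow, a compactness argument, a classification of atoms and a combinatorial argument on trees. Our contribution is Lemma~\ref{lem_step}, which replaces all of these by an application of the triangle inequality. It is fed by Lemma~\ref{lem_cancel}, a variant of the test function argument of Bousquet and Van Schaftingen \cite{BVS} for Hardy's inequality. For divergence-free fields there is a different approach, through decomposition into curves, by Hernandez and Spector \cite{HS}.

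Section~\ref{sec_prelim} fixes the notation. Section~\ref{sec_lemmas} contains three estimates at a single scale. In Section~\ref{sec_proofs} we sum them to obtain both theorems, and then record the consequences found in \cite{SVS}.

\section{Preliminaries}\label{sec_prelim}

We equip $V$ and $E$ with Euclidean norms, and complexify them when using the Fourier transform $\widehat g(\xi)=\int e^{-2\pi i x\cdot\xi}g(x)\dif x$. With $\mathcal L^n$ denoting Lebesgue measure, the quantity
\[
  \norm[\Lor]{h}=\frac n{n-1}\int_0^\infty\mathcal L^n(\{\abs h>t\})^{\frac{n-1}n}\dif t
\]
is a norm \cite{Lorentz}. By monotone convergence, its triangle inequality extends to pointwise convergent series.

Let $A(D)$ be elliptic and canceling. For $\xi\ne0$ set
\[
  B(\xi)=\bigl(A(\xi)^*A(\xi)\bigr)^{-1}A(\xi)^*,\qquad \Pi(\xi)=I-A(\xi)B(\xi).
\]
These maps are smooth and homogeneous of degrees $-k$ and $0$ respectively. The first is a left inverse of $A(\xi)$, and the second is the orthogonal projection onto $A(\xi)[V]^\perp$. We call $g\in L^1(\R^n,E)$ \emph{admissible} if $\Pi(\xi)\widehat g(\xi)=0$ for all $\xi\neq0$. The field $A(D)u$ is admissible, and admissibility is preserved by translations, dilations and convolution with integrable scalar functions.

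The Poisson kernel $P(x)=c_n(1+\abs x^2)^{-(n+1)/2}$ has integral $1$. Its dilates $P_t=t^{-n}P(\cdot/t)$ satisfy $\widehat{P_t}(\xi)=e^{-2\pi t\abs\xi}$, so that $P_s*P_t=P_{s+t}$. Moreover,
\begin{equation}\label{Harnack}
  P(x+y)\le CP(x)\qquad\text{whenever }\abs y\le\sqrt n.
\end{equation}

Finally, fix an exponent $1<p<\frac n{n-1}$. Let $\cQ_r$ be the grid of cubes $r(z+[0,1)^n)$, $z\in\Z^n$. We measure the concentration of $g$ at scale $r$ by the Wiener amalgam norm
\[
  [g]_r=\Bigl(\sum_{Q\in\cQ_r}\Bigl(\int_Q\abs g\Bigr)^p\Bigr)^{1/p}.
\]
It satisfies $[g]_r\le\norm[L^1]{g}$ and $[g]_r=[r^ng(r\,\cdot)]_1$.

\section{Cancellation and loss of mass}\label{sec_lemmas}

The canceling condition is used only in the first lemma. We write $Q(a,s)=a+[-\frac s2,\frac s2)^n$.

\begin{lemma}\label{lem_cancel}
There is a constant $C$ such that for every admissible $g$ and every $a\in\R^n$,
\[
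  \int_0^1\Bigl\lvert\int_{Q(a,s)}g\,\Bigr\rvert\frac{\dif s}s\le C\,(P*\abs g)(a).
\]
\end{lemma}

\begin{proof}
We may take $a=0$. Fix a nonzero radial function $\eta\ge0$ in $C_c^\infty(\R^n\setminus\{0\})$ and let $M=\int\eta\,\Pi$. If $Me=0$, then $\int\eta\,\abs{\Pi e}^2=0$, so that $e\in A(\xi)[V]$ for all $\xi\ne0$, and $e=0$. Thus $M$ is invertible, and
\[
  \Psi(y)=M^{-1}\int e^{-2\pi i y\cdot\xi}\,\eta(\xi)\Pi(\xi)\dif\xi
\]
is a matrix-valued Schwartz function with $\Psi(0)=I$. Since $\Pi(\xi)=\Pi(\xi/s)$ for $s>0$,
\[
  \int\Psi(y/s)g(y)\dif y=M^{-1}\int\eta(\xi)\Pi(\xi)\widehat g(\xi/s)\dif\xi=0.
\]
Hence $\int_{Q(0,s)}g=\int R(y/s)g(y)\dif y$, where $R=\chi_{Q(0,1)}I-\Psi$. As $\abs{R(y)}\le C\min(\abs y,\abs y^{-n-1})$, we have
\[
  \int_0^1\abs{R(y/s)}\frac{\dif s}s\le C\int_{\abs y}^\infty\min(t,t^{-n-1})\frac{\dif t}t\le CP(y).
\]
Multiplying by $\abs{g(y)}$ and integrating in $y$ gives the lemma.
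\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem_step}
There are an integer $\lambda\ge2$ and a constant $C$ such that for every admissible $g$ and every $r>0$,
\[
  [g]_{r/\lambda}\le\tfrac12\,[P_r*g]_r+C\bigl(\norm[L^1]{g}-\norm[L^1]{P_r*g}\bigr).
\]
\end{lemma}

\begin{proof}
By dilation we may take $r=1$. Let $\lambda\ge2$ be an integer, on which the constants below do not depend. Put
\[
  d=P*\abs g-\abs{P*g}\ge0,\qquad w=P*\abs g+(\log\lambda)\,d,
\]
and note that $\norm[L^1]{d}=\norm[L^1]{g}-\norm[L^1]{P*g}$.

Let $Q\in\cQ_1$ and $x\in Q$, and let $q\subset Q$ be a cube of $\cQ_{1/\lambda}$ with center $a$. For $1/\lambda\le s\le1$, the cube $S=Q(a,s)$ contains $q$, and $P(x-\cdot)\ge c$ on $S\cup Q$ for some $c>0$ depending only on $n$. Splitting $P(x-\cdot)$ into $c\chi_S$ and a nonnegative remainder, we get from the triangle inequality
\[
  \abs{(P*g)(x)}\le c\,\Bigl\lvert\int_Sg\,\Bigr\rvert+(P*\abs g)(x)-c\int_S\abs g.
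\]
Therefore
\[
  \int_q\abs g\le\int_S\abs g\le\Bigl\lvert\int_Sg\,\Bigr\rvert+\frac{d(x)}c.
\]
We average this over $s\in[1/\lambda,1]$ with respect to $\dif s/s$, and apply Lemma~\ref{lem_cancel} and \eqref{Harnack}. This gives the first of the inequalities
\[
  \int_q\abs g\le\frac{C}{\log\lambda}\,w(x),\qquad \int_Q\abs g\le C\,w(x);
\]
the second holds because $P(x-\cdot)\ge c$ on $Q$. Integrating in $x\in Q$, we may replace $w(x)$ by $\int_Qw$ in both. It follows that
\[
  \sum_{q\subset Q}\Bigl(\int_q\abs g\Bigr)^p
  \le\Bigl(\max_{q\subset Q}\int_q\abs g\Bigr)^{p-1}\int_Q\abs g
  \le\frac{C^p}{(\log\lambda)^{p-1}}\Bigl(\int_Qw\Bigr)^p.
\]
We now sum over $Q$. Since $w=\abs{P*g}+(1+\log\lambda)\,d$ and $[d]_1\le\norm[L^1]{d}$,
\[
  [g]_{1/\lambda}\le\frac{C}{(\log\lambda)^{1-1/p}}\,[w]_1
  \le\frac{C}{(\log\lambda)^{1-1/p}}\Bigl([P*g]_1+(1+\log\lambda)\norm[L^1]{d}\Bigr).
\]
As $p>1$, we can fix $\lambda$ so that the factor in front is at most $\frac12$.
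\end{proof}

The last lemma is a routine convolution bound, which explains the restriction $p<\frac n{n-1}$.

\begin{lemma}\label{lem_Lorentz}
For every Schwartz kernel $K$ there is a constant $C$ such that $\norm[\Lor]{K*g}\le C[g]_1$ for all $g\in L^1(\R^n,E)$.
\end{lemma}

\begin{proof}
Let $m=[g]_1$ and $G=\sum_{Q\in\cQ_1}\chi_Q\int_Q\abs g$. Since $\abs K\le CP$, \eqref{Harnack} gives $\abs{K*g}\le C\,P*G$. The $L^p$ and $L^\infty$ norms of $G$, hence those of $P*G$, are at most $m$. By Chebyshev's inequality,
\[
  \int_0^\infty\mathcal L^n(\{P*G>t\})^{\frac{n-1}n}\dif t\le\int_0^m(m/t)^{p\frac{n-1}n}\dif t=Cm.\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}\label{sec_proofs}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Let $f=A(D)u$ and let $\lambda$ be given by Lemma~\ref{lem_step}. For $j\in\Z$ define
\[
  t_j=\frac{\lambda^{j+1}}{\lambda-1},\qquad f_j=P_{t_j}*f,\qquad a_j=[f_j]_{\lambda^j}.
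\]
Then $f_j$ is admissible and $a_j\le\norm[L^1]{f_j}\le\norm[L^1]{f}$. Since $t_j-t_{j-1}=\lambda^j$, we have $f_j=P_{\lambda^j}*f_{j-1}$, and Lemma~\ref{lem_step} reads
\[
  a_{j-1}\le\tfrac12a_j+C\bigl(\norm[L^1]{f_{j-1}}-\norm[L^1]{f_j}\bigr).
\]
When we sum over $-N<j\le N$, the last term telescopes, and we find $\frac12\sum_{j=-N}^{N-1}a_j\le\frac12a_N+C\norm[L^1]{f}$. Thus
\begin{equation}\label{sum}
  \sum_{j\in\Z}a_j\le C\norm[L^1]{f}.
\end{equation}

It remains to recover $\partial^\alpha u$, for $\abs\alpha=k-1$, from the $f_j$. We have $\widehat{\partial^\alpha u}=\sigma\widehat f$, where $\sigma(\xi)=(2\pi i)^{-1}\xi^\alpha B(\xi)$ is homogeneous of degree $-1$. Choose a nonnegative $\zeta\in C_c^\infty(\R^n\setminus\{0\})$ with $\sum_j\zeta(\lambda^j\xi)=1$ for $\xi\ne0$, and define a Schwartz kernel $K$ by
\[
  \widehat K(\xi)=\zeta(\xi)\,e^{2\pi t_0\abs\xi}\,\sigma(\xi).
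\]
Since $\widehat{\partial^\alpha u}$ is integrable and $t_j=\lambda^jt_0$, we have $\partial^\alpha u=\sum_jU_j$ pointwise, where
\[
  \widehat{U_j}(\xi)=\zeta(\lambda^j\xi)\,\sigma(\xi)\widehat f(\xi)=\lambda^j\widehat K(\lambda^j\xi)\widehat{f_j}(\xi).
\]
In other words, $U_j=\lambda^{j(1-n)}(K*g_j)(\cdot/\lambda^j)$ with $g_j=\lambda^{jn}f_j(\lambda^j\,\cdot)$. This rescaling preserves the norm of $\Lor$, and $[g_j]_1=a_j$. By Lemma~\ref{lem_Lorentz} and \eqref{sum},
\[
  \norm[\Lor]{\partial^\alpha u}\le\sum_{j\in\Z}\norm[\Lor]{K*g_j}\le C\sum_{j\in\Z}a_j\le C\norm[L^1]{f}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_SVS}]
Since $n\ge2$, every hyperplane $W$ contains a vector $\xi\ne0$. An $(n-1)$--canceling operator is therefore canceling, and Theorem~\ref{thm_general} applies with $k=1$.
\end{proof}

\subsection{Direct consequences}

We indicate how the other statements of \cite{SVS} are recovered.

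\smallskip
\emph{The Korn--Sobolev inequality} \cite[Theorem 1]{SVS}. The symmetric gradient has symbol $A(\xi)[v]=\frac12(v\otimes\xi+\xi\otimes v)$. It is elliptic because $\abs{A(\xi)[v]}^2\ge\frac12\abs\xi^2\abs v^2$. If a symmetric matrix $e$ lies in $A(\xi)[\R^n]$, then $y\cdot ey=0$ for $y\perp\xi$. If this holds for all $\xi\ne0$, then $e=0$, so the operator is canceling. Hence, for $u\in C_c^\infty(\R^n,\R^n)$,
\[
  \norm[\Lor]{u}\le C\norm[L^1]{Du+(Du)^T}.
\]

\smallskip
\emph{The characterization in the plane} \cite[Theorem 3]{SVS}. For $n=2$, and indeed for all $n\geq2$, a first-order operator satisfies the estimate of Theorem~\ref{thm_SVS} if and only if it is elliptic and canceling. Sufficiency is Theorem~\ref{thm_general}. As in \cite{SVS}, necessity follows from the embedding $\Lor\subset L^{n/(n-1)}$ and the necessity of the two conditions for \eqref{VS}.

\smallskip
\emph{Directional derivatives.} For $1\le j\le\ell$, let $w_1^j,\dots,w_n^j$ be a basis of $\R^n$ and let $v_1^j,\dots,v_n^j\in V$. Assume that for each $v\in V\setminus\{0\}$ there is a $j$ such that $v_i^j\cdot v\ne0$ for all $i$. The operator with components $\partial_{w_i^j}(v_i^j\cdot u)$ is then elliptic. It is canceling because the component $(i,j)$ of its symbol vanishes for $\xi\perp w_i^j$. Hence
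\[
  \norm[\Lor]{u}\le C\sum_{j=1}^\ell\sum_{i=1}^n\norm[L^1]{\partial_{w_i^j}(v_i^j\cdot u)}.
\]

\begin{remark}
In \cite[Theorem 2]{SVS} the sum over $i$ is replaced by a geometric mean. That product form is the tool of \cite{SVS} and is not needed above. For completeness, we recall the argument of \cite{Fournier,SVS} for it, in coordinates. By compactness of the unit sphere of $V$, $\abs u\le C\sum_j\min_i\abs{v_i^j\cdot u}$. Fix $j$, put $h_i=v_i^j\cdot u$, and change variables linearly so that $(w_i^j)_i$ is the canonical basis. Then $\abs{h_i}\le F_i$, where $F_i=\int_\R\abs{\partial_ih_i}\dif x_i$ is a function of the other $n-1$ variables. The Loomis--Whitney inequality \cite{LW} bounds $\mathcal L^n(\Omega)^{n-1}$, for $\Omega$ open, by the product of the measures of the $n$ coordinate projections of $\Omega$. Together with H\"older's inequality, it gives
\[
  \int_0^\infty\mathcal L^n\bigl(\{\min_i\abs{h_i}>t\}\bigr)^{\frac{n-1}n}\dif t
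  \le\int_0^\infty\prod_{i=1}^n\mathcal L^{n-1}(\{F_i>t\})^{\frac1n}\dif t
  \le\prod_{i=1}^n\norm[L^1]{\partial_ih_i}^{\frac1n},
\]
and one sums over $j$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alvino} A. Alvino, \emph{Sulla diseguaglianza di Sobolev in spazi di Lorentz}, Boll. Un. Mat. Ital. A (5) \textbf{14} (1977), 148--156.

\bibitem{AR} A. Arroyo-Rabasa, \emph{Slicing and fine properties for functions with bounded $\mathcal A$-variation}, arXiv:2009.13513.

\bibitem{ASW} R. Ayoush, D. Stolyarov and M. Wojciechowski, \emph{Martingale approach to Sobolev embedding theorems}, arXiv:1811.08137.

\bibitem{BB} J. Bourgain and H. Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. \textbf{9} (2007), 277--315.

\bibitem{BVS} P. Bousquet and J. Van Schaftingen, \emph{Hardy--Sobolev inequalities for vector fields and canceling linear differential operators}, Indiana Univ. Math. J. \textbf{63} (2014), 1419--1445.

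\bibitem{Fournier} J. J. F. Fournier, \emph{Mixed norms and rearrangements: Sobolev's inequality and Littlewood's inequality}, Ann. Mat. Pura Appl. (4) \textbf{148} (1987), 51--76.

\bibitem{Gagliardo} E. Gagliardo, \emph{Propriet\`a di alcune classi di funzioni in pi\`u variabili}, Ricerche Mat. \textbf{7} (1958), 102--137.

\bibitem{HS} F. Hernandez and D. Spector, \emph{Fractional integration and optimal estimates for elliptic systems}, arXiv:2008.05639.

\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

\bibitem{Lorentz} G. G. Lorentz, \emph{Some new functional spaces}, Ann. of Math. (2) \textbf{51} (1950), 37--55.

\bibitem{Nirenberg} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{SVS} D. Spector and J. Van Schaftingen, \emph{Optimal embeddings into Lorentz spaces for some vector differential operators via Gagliardo's lemma}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{30} (2019), 413--436; arXiv:1811.02691.

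\bibitem{St} D. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, Mat. Sb. \textbf{213} (2022); arXiv:2010.05297.

\bibitem{St2} D. Stolyarov, \emph{Anisotropic Bourgain--Brezis inequalities}, arXiv:2608.21135.

\bibitem{Strauss} M. J. Strauss, \emph{Variations of Korn's and Sobolev's equalities}, Proc. Sympos. Pure Math., vol.~23, Amer. Math. Soc., 1973, 207--214.

\bibitem{VS} J. Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. \textbf{15} (2013), 877--921.

\end{thebibliography}

\end{document}
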